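\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\p}{\partial}

\title{Hypersurfaces with $AK(S)=\C$: a proof without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandman and Makar-Limanov characterized the surfaces $\{xy=p(z)\}$ among smooth affine surfaces $S$ with $AK(S)=\C$. We give a short elementary proof of their theorem. The main step shows that a nowhere vanishing $2$-form on $S$ can be written as $dx\wedge dz/q(x)$ with $\deg q\le 1$. This follows from an upper and a lower bound for the degree of one polynomial. The classification of quasihomogeneous surfaces and the Danielewski--Fieseler theorem are not used. We also show by an example that the criterion in terms of fixed-point-free actions requires the fibers to be reduced.
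\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth irreducible complex affine surface. The ring $AK(S)$ consists of the regular functions fixed by every $\C^+$-action on $S$. Equivalently, it is the intersection of the kernels of all locally nilpotent derivations of $\mathcal O(S)$. The basic surfaces with $AK(S)=\C$ are the hypersurfaces $\{xy=p(z)\}$, but there are many others. How can one recognize these hypersurfaces?

Bandman and Makar-Limanov \cite{BML} gave the following answer. The class $\cH$ of surfaces with a three-component zigzag is recalled in Section 2.

\begin{main}
For a smooth affine surface $S$ with $AK(S)=\C$ the following are equivalent:
\begin{enumerate}
\item $S$ is isomorphic to a hypersurface in $\C^3$;
\item $S\cong\{xy=p(z)\}$, where $p$ is nonconstant and has simple roots;
\item $S$ has a fixed-point-free $\C^+$-action whose line pencil has reduced fibers;
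\item $S\in\cH$.
\end{enumerate}
If $S_1$ and $S_2$ both have $AK=\C$, and $S_1$ satisfies these conditions while $S_2$ does not, then $S_1\times\C^k\not\cong S_2\times\C^k$ for all $k$.
\end{main}

The preprint of July 2000 states (3) without the condition on the fibers, although its proof uses that condition. Without it the statement is false: a counterexample is given in Section 4. As far as I recall, the journal version includes the condition, and I claim no novelty for this correction.

The proof in \cite{BML} first shows that $S$ is quasihomogeneous. It then applies the theory of Gizatullin \cite{G} and Bertin \cite{Ber} to complete $S$ by a chain of rational curves, and follows the canonical class through a sequence of blow-ups. Condition (3) is handled by the Danielewski--Fieseler theorem on cylinders \cite{Fi}. Daigle \cite{Da} extended the characterization to all fields of characteristic zero by reducing it to Lemmas 4 and 5 of \cite{BML}. Dubouloz \cite{Du} treated pencils with reduced fibers by means of labelled trees, again using the chain at infinity. Kolhatkar \cite{Ko} used completions to study singular surfaces, and announced joint work with Daigle on complete intersections, which I have not seen.

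The proof below stays on the affine surface. Let $\omega$ be a nowhere vanishing $2$-form and let $x$ and $u$ be two different line pencils. Write $\omega=dx\wedge dz/q(x)$ with $\deg q$ minimal. Differentiating $u$ along the Hamiltonian vector field of $x$ as many times as possible, say $n$ times, gives a nonzero polynomial $b(x)$. We prove that
\[
\deg b\le n-1\qquad\text{and}\qquad q^n\ \text{divides}\ b^2 .
\]
Hence $\deg q\le1$, and the equation $xy=p(z)$ follows quickly.

Several ingredients come from earlier work. The use of the canonical class is from \cite{BML}, where the idea is credited to Lin and Zaidenberg, and so is the deduction of the statement on cylinders. Estimating with the degree function of a second derivation is Makar-Limanov's method \cite{ML}. The local coordinates in Lemma 2 resemble the charts of \cite{Fi} and \cite{Du}. The grading in Lemma 3 is the usual one for $\C^*$-surfaces; compare \cite{FZ}. What I have not found elsewhere is the pair of estimates above and the resulting proof.

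\section{Definitions and standard facts}

We denote by $\cA$ the class of smooth affine surfaces with $AK(S)=\C$.

\begin{definition}
Take a Hirzebruch surface with a section $D$ and two distinct fibers $F_0,F_1$. Blow up $d\ge1$ distinct points of $F_1\setminus D$, and remove the proper transforms of $F_0$, $D$ and $F_1$. The class $\cH$ consists of the surfaces in $\cA$ that can be obtained in this way.
\end{definition}

This is the case $k=0$ of the construction in \cite[\S3]{BML}, that is, the case where the zigzag has three components. The value $d=1$ gives $\C^2$.

We use the following notation:

$A=\mathcal O(S)$, and $\C(S)$ is its field of fractions;

\emph{lnd} means locally nilpotent derivation of $A$;

a \emph{volume form} is a regular form of top degree without zeros.

We need two standard facts about lnd's and polynomial rings.

\smallskip
(F1) \emph{Let $\p\neq0$ be an lnd with kernel $R$. There is $z\in A$ with $\p z\in R\setminus\{0\}$. For any such $z$, with $h=\p z$, the ring $A[1/h]$ is the polynomial ring $R[1/h][z]$} \cite[Ch.~1]{Fr}. In particular $R=A\cap\operatorname{Frac}R$ is integrally closed, has transcendence degree one, and contains all units of $A$.

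\smallskip
(F2) \emph{An integrally closed subalgebra $R\ne\C$ of $\C[s]$ is a polynomial ring in one variable.} Indeed, $\C[s]$ is finite over $R$. So, by L\"uroth's theorem, $\operatorname{Spec}R$ is a smooth rational affine curve, and it has no nonconstant units.

\smallskip
If an action has ring of invariants $\C[x]$, we call $x\colon S\to\C$ its \emph{line pencil}. Section 3 proves that (1), (2) and (4) are equivalent (Theorem 1). Section 4 treats cylinders (Theorem 2) and condition (3) (Theorem 3).

\section{Characterization of the surfaces $xy=p(z)$}

\begin{proposition}
Let $S\in\cA$ and let $\p_0\ne0$ be an lnd. There are $x,z,u,t\in A$ and nonzero polynomials $h_1(x)$, $h_2(u)$ such that:

\textup{a)} $\ker\p_0=A\cap\C(x)=\C[x]$ and $A[1/h_1]=\C[x,1/h_1][z]$;

\textup{b)} $A\cap\C(u)=\C[u]$ and $A[1/h_2]=\C[u,1/h_2][t]$;

\textup{c)} $u\in\C(x)[z]$ and $x\in\C(u)[t]$ have the same degree $n\ge1$;

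\textup{d)} $z-\alpha\notin(x-c)A$ for all $\alpha,c\in\C$.
\end{proposition}

\begin{proof}[Proof of Proposition 1]
Let $R=\ker\p_0$. Since $AK(S)=\C$, some element of $R$ is nonconstant on an orbit $\C\to S$ of some $\C^+$-action. The pull-back $R\to\C[s]$ is then injective, because $R$ has transcendence degree one. By (F2), $R=\C[x]$.

Choose $z$ so that $h_1=\p_0z$ is a nonzero element of $\C[x]$ of least degree. Then (F1) gives a). Also d) holds, since otherwise $(z-\alpha)/(x-c)$ would be a better choice.

Next take an lnd that does not kill $x$. The same argument applied to it gives $u$, $t$ and b), with $\deg_tx\ge1$. Both degrees in c) are equal to $[\C(S):\C(x,u)]$.
\end{proof}

The next statement is also proved in \cite{BML}. We do not need it, but it follows in a few lines.

\begin{proposition}
If $S\in\cA$, then $\operatorname{Aut}(S)$ has an orbit with finite complement.
\end{proposition}

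\begin{proof}[Proof of Proposition 2]
The ring $\C(x)[z]$ is a finite free module over $\C(x)[u]$, and so is $\C(u)[t]$ over $\C(u)[x]$. Therefore the characteristic polynomial over $\C(x,u)$ of any $f\in A$ has coefficients in $\C(x)[u]\cap\C(u)[x]=\C[x,u]$. Thus $(x,u)\colon S\to\C^2$ is finite and surjective, and every fiber of $x$ meets every fiber of $u$. The fibers with $h_1\ne0$, respectively $h_2\ne0$, are $\C^+$-orbits. So a single orbit of $\operatorname{Aut}(S)$ contains all points outside the finite set $\{h_1=h_2=0\}$.
\end{proof}

\begin{theorem}
For $S\in\cA$, each of the conditions \textup{(1)}, \textup{(2)}, \textup{(4)} is equivalent to the existence of a volume form on $S$. When they hold, the line pencil of any nontrivial $\C^+$-action can be taken as the coordinate $x$ in \textup{(2)}.
\end{theorem}

\noindent\emph{Proof of Theorem 1.}
Clearly (2) implies (1). A smooth hypersurface $\{F=0\}\subset\C^3$ carries the volume form
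\[
dx\wedge dy/F_z=dy\wedge dz/F_x=dz\wedge dx/F_y .
\]

Conditions (2) and (4) describe the same surfaces. The complement of $F_0\cup D$ in a Hirzebruch surface is a plane, with coordinates $x,z$ in which $F_1=\{x=0\}$. Distinct points of this line are cut out by an ideal $(x,p(z))$, where $p$ has simple roots, and every such $p$ occurs. The blow-up of this ideal is $\{xy_1=p(z)y_0\}\subset\C^2\times\mathbb P^1$. The proper transform of $F_1$ is $\{y_0=0\}$, and its complement is $\{xy=p(z)\}$.

It remains to deduce (2) from the existence of a volume form $\omega$. Define a bracket on $A$ by
\[
df\wedge dg=\{f,g\}\,\omega ,
\]
and take $x,z,u,t,n$ from Proposition 1. Both $dx\wedge dz$ and $\omega$ are volume forms on $\{h_1\neq0\}$. So $\{x,z\}$ is a unit of $\C[x,1/h_1][z]$, and therefore lies in $A\cap\C(x)=\C[x]$. Denote it by $q(x)$. In the same way $\{u,t\}=\tilde q(u)$. Computing in the two coordinate systems $(x,z)$ and $(u,t)$, we get
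\begin{equation}\label{br}
\{f,g\}=q(x)\,(f_xg_z-f_zg_x)=\tilde q(u)\,(f_ug_t-f_tg_u).\tag{I}
\end{equation}
In particular $\p=\{x,\cdot\,\}=q(x)\,\p/\p z$ is an lnd with kernel $\C[x]$. Write $u=a(x)z^n+\cdots$ with $a\in\C(x)$, and put
\[
b=\p^nu=n!\,a\,q^n .
\]
This is a nonzero element of $A\cap\C(x)=\C[x]$.

\begin{lemma}
$\deg b\le n-1$.
\end{lemma}

\begin{proof}[Proof of Lemma 1]
Since $\deg_tx=n$, the second expression in \eqref{br} shows that $\p$ raises the degree in $t$ by at most $n-1$. Since $\deg_tu=0$, we get $n\deg b=\deg_t(\p^nu)\le n(n-1)$.
\end{proof}

\begin{lemma}
$q^n$ divides $b^2$.
\end{lemma}

\begin{proof}[Proof of Lemma 2]
Consider a root of $q$ of multiplicity $m\ge1$. After translating $x$, we may assume that the root is $0$. Let $\K$ be the algebraically closed field of Puiseux series in $x$, and let $v$ be its valuation, with $v(x)=1$. We have to prove that
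\[
2v(a)+nm\ge0 .
\]
Factor $u=a\prod_{i=1}^n(z-r_i)$ with $r_i\in\K$.

Let $G$ be a component of the fiber $\{x=0\}$, of multiplicity $e$. At a general point of $G$ choose centered holomorphic coordinates $\tau,\sigma$ with $x=\tau^e$. The identity $dx\wedge dz=q\,\omega$ shows that $\p z/\p\sigma$ is a unit times $\tau^N$, where $N=em-(e-1)\ge1$. Put $\zeta(\tau)=z(\tau,0)$. Then we may take $(z-\zeta(\tau))/\tau^N$ as a new coordinate $\sigma$, so that
\[
x=\tau^e,\qquad z=\zeta(\tau)+\tau^N\sigma .
\]
In particular $z$ is constant on $G$.

In these coordinates $u$ is a polynomial in $\sigma$. Its coefficients are power series in $\tau$, because $u$ is regular. Substitute for $\tau$ any $e$-th root $\xi\in\K$ of $x$. By Gauss's lemma, the least valuation of the coefficients is additive on products in $\K[\sigma]$. Hence
\begin{equation}\label{disc}
v(a)+\sum_{i=1}^n\min\{v(w-r_i),\,\mu\}\ge0,\tag{II}
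\end{equation}
where $w=\zeta(\xi)$ and $\mu=N/e=m-1+1/e$.

Apply this to two such pairs $(w,\mu)$ and $(w',\mu')$. For each $i$, at least one of $v(w-r_i)$ and $v(w'-r_i)$ is at most $v(w-w')$. Adding the two inequalities \eqref{disc} therefore gives
\[
2v(a)+n\bigl(v(w-w')+\max\{\mu,\mu'\}\bigr)\ge0 .
\]
So it suffices to find two pairs with $v(w-w')+\max\{\mu,\mu'\}\le m$. There are two cases.

\smallskip
\emph{Case 1: $z$ takes different values on two components of the fiber.} Take one pair from each of them. Then $v(w-w')=0$ and $\mu,\mu'\le m$.

\smallskip
\emph{Case 2: $z$ equals a constant $\alpha$ on the whole fiber.} By Proposition 1\,d), the function $(z-\alpha)/x$ has a pole along some component $G$. Thus the order $l$ of $z-\alpha$ along $G$ satisfies $0<l<e$. At a general point of $G$ we have $\zeta=\alpha+\gamma\tau^l+\cdots$ with $\gamma\ne0$. Take $w=\zeta(\xi)$ and $w'=\zeta(\varepsilon\xi)$, where $\varepsilon$ is a primitive $e$-th root of unity. Since $\varepsilon^l\ne1$, we get $v(w-w')=l/e\le1-1/e$, while $\mu=\mu'=m-1+1/e$.
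\end{proof}

Lemmas 1 and 2 give $n\deg q\le2(n-1)$, so
\[
\deg q\le1 .
\]
Moreover $A\subset\C[x,1/q,z]$, by (F1) applied to $\p$. If $q$ is constant, then $S\cong\C^2\cong\{xy=z\}$. Otherwise we translate $x$ and rescale $\omega$ so that $q=x$.

\begin{lemma}
If $q=x$, then $A=\C[x,\,p(z)/x,\,z]$ for a nonconstant polynomial $p$ with simple roots.
\end{lemma}

\begin{proof}[Proof of Lemma 3]
We have $\C[x,z]\subset A\subset\C[x,x^{-1},z]$. The ring $A$ is stable under $\{\,\cdot\,,z\}=x\,\p/\p x$, so it is the direct sum of the eigenspaces $A_j=A\cap x^j\C[z]$, $j\in\mathbb Z$.

Let $p$ generate the ideal $\{g\in\C[z]:g/x\in A\}$. If $g(z)/x^j\in A$ with $j\ge1$, then $g^{(i)}/x=x^{j-i-1}\p^i(g/x^j)\in A$ for $0\le i<j$. Thus
\begin{equation}\label{div}
g/x^j\in A\quad\Longrightarrow\quad p\ \text{divides}\ g,g',\dots,g^{(j-1)}.\tag{III}
\end{equation}

Suppose that $p(\alpha)=p'(\alpha)=0$ for some $\alpha$; this includes the case $p=0$. For $f\in A$, let $f_0\in\C[z]$ be its component in $A_0$. By \eqref{div}, $A_jA_{-j}\subset p\,\C[z]$ for $j\ne0$. Hence $f\mapsto f_0(\alpha)$ is a ring homomorphism, that is, evaluation at a point $P\in S$. By \eqref{br} we have $\{A_i,A_j\}\subset A_{i+j}$ and
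\[
\{x^jh(z),\,x^{-j}g(z)\}=j\,(hg)' .
\]
If both arguments lie in $A$ and $j\ne0$, then $p$ divides $hg$, so the right side vanishes at $\alpha$. Consequently every bracket vanishes at $P$. This is impossible, since $A$ contains a pair of local coordinates at $P$.

So $p\neq0$ and its roots are simple. It is nonconstant, because $x\notin AK(S)$ is not a unit. Now \eqref{div} says that $g/x^j\in A$ implies $p^j\mid g$. Hence $x$, $p/x$ and $z$ generate $A$.
\end{proof}

By Lemma 3, $S$ embeds as a closed subsurface of the irreducible surface $\{xy=p(z)\}$, and so coincides with it. The derivation $\p_0$ in Proposition 1 was arbitrary, which gives the last assertion. Theorem 1 is proved.\qed

\section{Consequences for cylinders and $\C^+$-actions}

\begin{theorem}
If $S_1\in\cH$ and $S_2\in\cA\setminus\cH$, then $S_1\times\C^k\not\cong S_2\times\C^k$ for every $k$.
\end{theorem}

\begin{proof}[Proof of Theorem 2]
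By Theorem 1, $S_1\times\C^k$ has a volume form. Suppose that $S_2\times\C^k$ has one too. Contract it with the $k$ coordinate vector fields of $\C^k$ and restrict the result to $S_2\times\{0\}$. This gives a volume form on $S_2$, so $S_2\in\cH$ by Theorem 1.
\end{proof}

\begin{theorem}
A surface $S\in\cA$ lies in $\cH$ if and only if it has a fixed-point-free $\C^+$-action whose line pencil has reduced fibers.
\end{theorem}

\begin{proof}[Proof of Theorem 3]
On $\{xy=p(z)\}$ the lnd $x\,\p/\p z+p'(z)\,\p/\p y$ has no zeros, and the fibers of its pencil $x$ are reduced. Both facts hold because $p$ has simple roots.

Conversely, let $\eta$ be the vector field of such an action and let $x$ be its pencil. Since $\eta$ has no zeros, contraction with $\eta$ identifies $\Omega^2_S$ with the line bundle of $1$-forms that annihilate $\eta$. So $dx=\iota_\eta\omega$ for a regular $2$-form $\omega$. If $\omega$ had a zero, it would vanish along a curve. Then $dx$ would vanish along this curve, making it a multiple component of a fiber. Hence $\omega$ is a volume form, and Theorem 1 applies.
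\end{proof}

Theorems 1--3 together give the Main Theorem. By the last assertion of Theorem 1, every pencil on a surface in $\cH$ has reduced fibers. Thus a surface in $\cA$ with a given fixed-point-free action lies in $\cH$ exactly when the pencil of that action has reduced fibers. This condition is not automatic.

\begin{example}
The involution $\theta(x,y,z)=(-x,-y,-z)$ acts freely on $Q=\{xy=z^2-1\}$. The quotient $S=Q/\theta$ is a smooth affine surface, namely the complement of a conic in $\mathbb P^2$. The lnd's
\[
x\,\p/\p z+2z\,\p/\p y\qquad\text{and}\qquad y\,\p/\p z+2z\,\p/\p x
\]
have no zeros on $Q$ and commute with $\theta$. They descend to fixed-point-free actions on $S$, with rings of invariants $\C[x^2]$ and $\C[y^2]$. So $S\in\cA$.

All units on $Q$ are constant, so every volume form on $Q$ is a constant multiple of $dx\wedge dz/x$. This form changes sign under $\theta$. Therefore $S$ has no volume form, and it satisfies none of (1), (2), (4). The pencil $x^2$ has a double fiber over $0$.
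\end{example}

\end{document}
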